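\documentclass[english]{smfart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\pr}{\mathrm{pr}}
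\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spec}{Spec}

\title[Singular support and slopes of nearby cycles]{Contact with the singular support and wild ramification for nearby cycles of constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the slopes of the nearby cycles of an arbitrary constructible \'etale complex with respect to a function on a smooth variety of positive characteristic. The bound involves the ramification of the complex at general points of its singular support, and an order of contact between the function and the singular support. It is attained. It extends the theorems of Hu--Teyssier and Hu on Leal's conjecture, with no tameness assumption along horizontal divisors and no semi-stability assumption. We deduce that the slopes of the wild part of the nearby cycles of a fixed complex are at most a constant times a {\L}ojasiewicz exponent of the function.
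\end{abstract}
\maketitle

This article is concerned with the slopes of the monodromy action on nearby cycles in equal characteristic, for sheaves which may be wildly ramified inside the generic fiber.

Let $k$ be an algebraically closed field of characteristic $p>0$ and $\Lambda$ a finite field of characteristic $\ell\neq p$. Let $X$ be a smooth connected $k$-variety of dimension $n$, $f:X\to\bA^1_k$ a non-constant function and $x$ a closed point of $f^{-1}(0)$. For $\sK\in D^b_c(X,\Lambda)$, the absolute Galois group $G$ of $K=k((t))$ acts on the stalk $R\Psi_x(\sK,f)$ of the nearby cycles complex. The \emph{largest slope} $r(R\Psi_x(\sK,f))$ is the least $r\geq1$ such that the upper numbering ramification subgroups $G^s$, $s>r-1$, act trivially on all the $R^i\Psi_x(\sK,f)$. The case of a morphism to a smooth curve over a perfect field reduces to this setting.

Leal conjectured that, for a semi-stable pair, the wild monodromy of each cohomology group is controlled by the ramification of the sheaf at the generic points of the special fiber. She proved this for rank one sheaves on relative curves in equal characteristic \cite{Leal}. The following local statement is due to Hu and Teyssier when $f$ is smooth \cite[Th.~5.7]{HT}, and to Hu in general \cite{Hu}.

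\begin{theorem}[Hu--Teyssier, Hu]\label{known}
Let $(X,Z)$ be a semi-stable pair over a neighborhood of $0\in\bA^1_k$, let $j:U=X\setminus Z\to X$ be the inclusion, and let $\sF$ be a locally constant constructible sheaf on $U$, tamely ramified along the horizontal components of $Z$. Let $r_{\log}$ be the largest logarithmic slope of $\sF$ along the components of $f^{-1}(0)$. Then $r(R\Psi_x(j_!\sF,f))\leq r_{\log}+1$.
\end{theorem}

The tameness assumption is automatic in mixed characteristic, but it is a real restriction here. For instance, in \cite{HT25}, where \cite{HT} is extended and applied to Betti numbers, the point at which a wild horizontal divisor meets the special fiber needs a separate argument. Nor can the assumption simply be dropped: in Example \ref{wild}, the data $X$, $Z$ and $\sF$ are fixed, $f$ is smooth, and the slopes are unbounded. For general sheaves, Saito's formulas \cite{cc,SaitoDirect} compute alternating sums of total dimensions, at an isolated characteristic point or along a proper fiber. Teyssier asked for bounds on the slopes themselves, in terms of the wildness of the sheaf and that of the morphism \cite[Questions 1 and 2]{Tey}. Our goal is to give such a bound.

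The wildness of $\sK$ will be measured by a cycle $A=\sum w_C[C]$, where $C$ runs through the irreducible components of the singular support $SS(\sK)$. Roughly, $A$ \emph{bounds the ramification} of $\sK$ if $w_C$ bounds the slopes of the vanishing cycles at general points of $C$ (Definition \ref{defA}). Such cycles always exist. They are to the characteristic cycle what the largest slope is to the total dimension.

The wildness of $f$ will be measured by an \emph{order of contact} $\theta_x(A,f)\in[0,\infty]$ (Definition \ref{deftheta}). Along an arc through $x$, one replaces $f$ by a function with the same differential along the arc and with isolated characteristic points, and one adds up the valuations of its critical values. The order of contact is $0$ if $df(x)\notin SS(\sK)$. It is at most the intersection number $(A,df)_x$ if $x$ is an isolated characteristic point. It is finite as soon as $f$ is $SS(\sK)$-transversal outside $f^{-1}(0)$. Our main result is the following (Theorem \ref{main}):

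\begin{theorem}\label{intromain}
Let $\sK\in D^b_c(X,\Lambda)$, let $A$ be a cycle bounding its ramification, and put $\theta=\theta_x(A,f)$. Let $D$ be a possibly empty union of irreducible components $D_i$ of $f^{-1}(0)$. Let $\sF$ be a locally constant constructible sheaf on $X\setminus D$. Let $c\in\mathbb Q_{\geq0}$ be such that the largest non-logarithmic slope of $\sF$ along each $D_i$ is at most $c\cdot\ord_{D_i}(f)$. Then
\[
r(R\Psi_x(\sK\otimes\sF,f))\leq\max\{1,\ \theta,\ c+\theta/2\}.
\]
\end{theorem}

The main theorem of \cite{HT} follows from the case $\theta=0$, and the whole of Theorem \ref{known} is recovered in \ref{recover}. Each of the terms $\theta$ and $c+\theta/2$ is attained with $\theta$ arbitrarily large (Examples \ref{curve} and \ref{wild}). When $f$ is proper, the supremum of these bounds over $x$ also bounds the slopes of each cohomology group of the geometric generic fiber.

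To state an application, let $I\subset\sO_{X,x}$ be the pull-back by the section $df$ of the ideal of $SS(\sK)$. The \emph{{\L}ojasiewicz exponent} of $f$ at $x$ is
\[
\kappa_x(f)=\inf\{a/b\ ;\ a\geq0,\ b\geq1,\ f^a\in I^b\}.
\]
We obtain the following boundedness result (Corollary \ref{uniform}):

\begin{corollary}\label{introuniform}
For every $\sK\in D^b_c(X,\Lambda)$, there is a constant $M>0$ such that, for every closed point $x\in X$ and every non-zero $f\in\sO_{X,x}$ vanishing at $x$,
\[
r(R\Psi_x(\sK,f))\leq\max\{1,\ M\cdot\kappa_x(f)\}.
\]
\end{corollary}

In particular, the slopes are bounded uniformly over all functions with $\kappa_x(f)\leq1$, whatever their degree and the dimension of their characteristic locus. In characteristic zero, singular supports are Lagrangian and this inequality always holds. Thus Corollary \ref{introuniform} is a counterpart of Teyssier's boundedness theorem for holonomic $\mathcal D$-modules \cite{TeyD}.

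Here is an outline of the proof. As in \cite{Tey,HT}, a slope is excluded by showing that some cohomology vanishes after a twist by a sheaf coming from the base. In \cite{HT}, this is done by computing the singular support of the twisted sheaf. We work instead on the non-archimedean Milnor tube, which we cut into small polydiscs, as in the definition of $p$-adic wave front sets \cite{Heifetz}. The first step is to show that a locally constant sheaf is constant on discs whose radius is given by its slopes at the generic points of the boundary. The underlying idea is that of Abbes and Saito \cite{AS}. The second step applies this to the Radon transform of $\sK$ for hypersurfaces of large degree, a tool that we take from Beilinson \cite{bei} and Saito \cite{cc}. It ramifies along a discriminant, and $\theta$ is the valuation of this discriminant. In the third step, a Fourier inversion turns the constancy of the Radon transform into the required vanishing on each small polydisc.

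Section 1 collects the results that we quote. Section 2 contains the constancy statement. In section 3, we define the order of contact and compute it with discriminants. The vanishing on polydiscs is proved in section 4, and Theorem \ref{intromain} and Corollary \ref{introuniform} in section 5. Section 6 treats semi-stable pairs and the cases of equality.

\section{Recollection on slopes, singular support and analytic cohomology}

\subsection{}\label{slopes}
Representations of $G$ are continuous and finite dimensional over $\Lambda$. For such a representation $V$, or a complex of them, $r(V)\geq1$ is defined as in the introduction. It is a rational number, and $r(V)-1$ is the largest logarithmic slope of $V$. The groups $G^s$, $s>0$, are pro-$p$. Hence the largest slope of an extension is the maximum of those of its two terms. Extending $\Lambda$ is harmless, so we fix a non-trivial character $\mathbb F_p\to\Lambda^\times$. We write $\sL(h)$ for the Artin--Schreier sheaf attached to a function $h$.

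Let $\sF$ be a locally constant constructible sheaf on a dense open subset of $X$, and $D$ a prime divisor. We write $r(D,\sF)$ and $r_{\log}(D,\sF)$ for the largest slope and the largest logarithmic slope of $\sF$ at the generic point of $D$, in the sense of \cite{AS}. We have $1\leq r(D,\sF)\leq r_{\log}(D,\sF)+1$, and a tame extension multiplies $r_{\log}$ by its ramification index \cite[\S1]{HT}. Suppose that $D$ is smooth, that $\sF$ is defined on $X\setminus D$, and that a smooth curve $L$ meets $D$ transversally at $y$. Then \cite[Prop.~3.3]{HT}
\begin{equation}\label{restriction}
r(y,\sF|_L)\leq r(D,\sF).
\end{equation}

\subsection{}\label{SS}
The singular support $SS(\sK)\subset\bT^*X$ is closed, conical and of pure dimension $n$. It is the union of the singular supports of the simple constituents of the perverse cohomology sheaves of $\sK$. For a closed immersion $i$ of $X$ into a smooth variety, $SS(i_*\sK)$ consists of the covectors at points of $X$ whose restriction lies in $SS(\sK)$. See \cite[Th.~1.3, Th.~1.4, 2.5]{bei}. We call a component $C$ \emph{Lagrangian} if the Liouville $1$-form vanishes on its smooth locus.

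A point $y$ is \emph{$C$-characteristic} for a function $g$ if $dg(y)\in C$, and \emph{characteristic} if $dg(y)\in SS(\sK)$. If $y$ is at most an isolated $C$-characteristic point, we write $(C,dg)_y\geq0$ for the intersection multiplicity of $C$ and the section $dg$ above $y$. It is the Samuel multiplicity of the ideal generated by the equations of this section in the local ring of $C$ \cite[7.1]{Fulton}.

Let $\sK$ be perverse, $g(y)=0$, and $y$ at most an isolated characteristic point. Then the vanishing cycles $R\Phi_y(\sK,g)$ lie in a single degree \cite[Cor.~4.6]{Illusie}. By the Milnor formula, their total dimension (the dimension plus the Swan conductor) is $(CC(\sK),dg)_y$. Moreover, $CC(\sK)$ is effective with support $SS(\sK)$ \cite[Th.~5.9, Prop.~5.14]{cc}.

\begin{definition}\label{defA}
A cycle $A=\sum w_C[C]$ with rational coefficients, indexed by the irreducible components of $SS(\sK)$, \emph{bounds the ramification of $\sK$} if the following holds for every $C$.
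\begin{itemize}
\item[(i)] We have $w_C\geq1$, and $w_C\geq2$ if $C$ is not Lagrangian.
\item[(ii)] There is a dense open subset $C^\circ\subset C$ such that
\[
r(R\Phi_y(\sK,g))\leq w_C\cdot(C,dg)_y
\]
whenever $g\in\sO_{X,y}$ vanishes at the closed point $y$, has an isolated characteristic point there, and satisfies $dg(y)\in C^\circ$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exists}
Let $m_C$ be the largest multiplicity of $C$ in the characteristic cycles of the simple constituents of the perverse cohomology sheaves of $\sK$. Then condition \textup{(ii)} holds as soon as $w_C\geq m_C$.
\end{lemma}
\begin{proof}
Let $C^\circ$ be the complement in $C$ of the other components. The largest slope of a non-zero representation is at most its total dimension. So the inequality holds for each constituent by \ref{SS}, and then for $\sK$ by \ref{slopes}.
\end{proof}

The weights can be much smaller than the $m_C$. If $X$ is a curve and $\sF\neq0$ is locally constant on a dense open subset $j:U\to X$, then $[\bT^*_XX]+\sum_{y\notin U}r(y,\sF)[\bT^*_yX]$ bounds the ramification of $j_!\sF$, whatever the rank of $\sF$.

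\subsection{}\label{berk}
A \emph{valued field} will mean an algebraically closed extension $\Omega$ of $k$, complete for a non-trivial real valuation $v$ which is trivial on $k$. A bar denotes reduction modulo the maximal ideal of $\sO_\Omega$. For a tuple $u$, put $v(u)=\min_iv(u_i)$. Spaces defined by inequalities on $v$ are Berkovich analytic spaces, and a sheaf and its analytification are denoted by the same letter. We use the following facts.
\begin{itemize}
\item[(B1)] For separated morphisms $\varphi$ of analytic spaces, the functors $R\varphi_!$ are compatible with composition and satisfy the projection formula. They commute with analytification and with every base change, including extensions of the ground field. The ground field may be trivially valued. See \cite[5.2.2, 5.3.9, 7.1.4, 7.7.1]{Ber93}. In particular, if the geometric fibers of $\varphi$ outside a closed analytic domain $Y$ have no compactly supported cohomology, then the source of $\varphi$ and $\varphi^{-1}(Y)$ have the same compactly supported cohomology.
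\item[(B2)] Consider a constructible complex on the generic fiber of an affine space over a complete valuation ring of height one. Its geometric cohomology on the open unit polydisc is the stalk at the origin of its nearby cycles. Its geometric cohomology on the closed unit polydisc is the cohomology of the special fiber with coefficients in its nearby cycles. These isomorphisms are Galois equivariant \cite[Cor.~3.5]{Ber96}.
\item[(B3)] Over a valued field, a closed polydisc has cohomology $\Lambda$, and an open polydisc of dimension $d$ has compactly supported cohomology $\Lambda(-d)[-2d]$ \cite[\S\S6--7]{Ber93}. The sheaf $\sL(h)$ is constant if $v(h)>0$ everywhere, because $\sum h^{p^i}$ converges. If $v(\lambda)=-\sigma$, then $\sL(\lambda u)$ has no cohomology on the disc $\{v(u)\geq\sigma\}$. This last fact follows from (B2) and the same vanishing on the affine line over the residue field.
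\end{itemize}

\section{Constancy of a sheaf on small polydiscs}

\subsection{}
Let $\Omega_0$ be the completion of an algebraic closure of $K$, with $v(t)=1$. For a rational number $\sigma>1$, let $\Delta_\sigma$ be the disc $\{v(u)\geq\sigma\}$ over $\Omega_0$. By pull-back along the continuous $k$-homomorphism $K\to\sO(\Delta_\sigma)$, $t\mapsto t+u$, a representation $V$ of $G$ defines a locally constant sheaf $V_\sigma$ on $\Delta_\sigma$. For a finite Galois extension $L/K$, the substitution $t\mapsto t+u$ extends uniquely to a homomorphism $L\to L[[u]]$, $b\mapsto\sum D_m(b)u^m$, with $D_0(b)=b$. The next lemma is a reformulation of classical ramification theory.

\begin{lemma}\label{classical}
Let $V$ be a faithful representation of $\gal(L/K)$ and put $\sigma=r(V)$.
\begin{itemize}
\item[(i)] For $b\in\sO_L$ and $m\geq0$, we have $v(D_m(b))\geq-m\sigma$.
\item[(ii)] If $\sigma>1$, then $V_\sigma$ is not constant. For every subrepresentation $V'$ of $V$, the sheaf $V'_\sigma$ is a direct sum of sheaves $\sL(\lambda u)$ with $\lambda=0$ or $v(\lambda)=-\sigma$.
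\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $L\neq K$. Write $\sO_L=k[[\pi]]$ and $t=\varphi(\pi)$, and put $F(z)=\varphi(\pi+z)-\varphi(\pi)$. By Weierstrass preparation, $F$ is the product of a unit of $\sO_L[[z]]$ and of $\prod_g(z-(g\pi-\pi))$, where $g$ runs through $\gal(L/K)$. Put $a=\max_{g\neq1}v(g\pi-\pi)$. The formula for the Herbrand function \cite[IV, \S3, Lemme 3]{CL} gives
\[
\sigma=a+\sum_{g\neq1}v(g\pi-\pi).
\]
Choose $\alpha,\beta\in L$ of valuations $a$ and $\sigma$. Then $F(\alpha z)/\beta$ is a restricted power series over $\sO_L$. Up to a non-zero constant, its reduction is
\begin{equation}\label{additive}
\prod_{g\in H}\Big(z-\overline{(g\pi-\pi)/\alpha}\Big),
\end{equation}
where $H$ is the last non-trivial ramification group. This polynomial has a simple zero at $0$. Hence the inverse series $F^{-1}(u)$ lies in $\alpha\,\sO_L[[u/\beta]]$. Since $\sum D_m(b)u^m=b(\pi+F^{-1}(u))$, we get (i).

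If $\sigma>1$, the roots of \eqref{additive} form a subgroup of $k$ isomorphic to $H$ \cite[IV, \S2, Prop.~7]{CL}. So \eqref{additive} is a separable additive polynomial. It defines an $H$-torsor on $\bA^1_k$ whose quotients of degree $p$ are Artin--Schreier coverings attached to linear forms. Finite \'etale coverings lift uniquely to the formal affine line. Thus $F:\{v(z)\geq a\}\to\Delta_\sigma$ is a connected $H$-torsor, and the characters of $H$ give sheaves $\sL(\lambda u)$ as in (ii). The substitution $\pi\mapsto\pi+z$ maps this covering to the pull-back of $\spec L$ to $\Delta_\sigma$. This map is a closed immersion, because $z$ generates the algebra of the covering. So the covering is a connected component, of degree $>1$, of the pulled-back $\gal(L/K)$-torsor. This proves (ii).
\end{proof}

\subsection{}
Let $Y$ be a smooth connected $k$-variety with an \'etale map $z:Y\to\bA^d_k$. Let $R$ be a divisor with rational coefficients, whose non-zero coefficients are $\geq1$, and let $|R|$ be its support. Let $\sM$ be a locally constant constructible sheaf on $Y\setminus|R|$. For $a\in k^d\setminus\{0\}$ and a closed point $y$, let $L_{y,a}$ be the inverse image in $Y$ of the line through $z(y)$ with direction $a$. We say that $\sM$ is \emph{bounded by $R$ in the direction $a$} if there is a dense set of closed points $y\in|R|$ at which $L_{y,a}$ meets $|R|$ properly and
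\[
r(y,\sM|_{L_{y,a}})\leq(R,L_{y,a})_y.
\]
Let $\Omega$ be a valued field and $\gamma\in Y(\sO_\Omega)$. The coordinates $u=z-z(\gamma)$ identify the residue class of $\gamma$ with the open unit polydisc. If $h$ is a local equation of an integral multiple $MR$ of $R$, we put $v_\gamma(R)=v(h(\gamma))/M$.

\begin{proposition}\label{taylor}
Let $E\subset k^d$ be a linear subspace. Assume that $\sM$ is bounded by $R$ in a Zariski dense set of directions of $E$, and that $v_\gamma(R)<\infty$. Then the polydisc $\{u\in E_\Omega\ ;\ v(u)>v_\gamma(R)\}$ does not meet $|R|$, and $\sM$ is constant on it.
\end{proposition}
\begin{proof}
We may assume that $Y$ is affine, that $MR=\dv(h)$, and that the reduced divisor $|R|$ is $\dv(h_0)$. The expansion of $h_0$ at $\gamma$ lies in $\sO_\Omega[[u]]$ and $v(h_0(\gamma))\leq v_\gamma(R)$. This gives the first assertion.

Let $B$ be the normalization of $\sO(Y)$ in the Galois covering defined by the kernel of the monodromy of $\sM$. Since $B[1/h]$ is \'etale over $k[z]$, the substitution $z\mapsto z+u$, $u\in E$, extends to a Taylor homomorphism $b\mapsto\sum_mD_m(b)(u)$. Here $D_m(b)$ is a homogeneous polynomial of degree $m$ on $E$ with coefficients in $B[1/h]$.

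We claim that, for $b\in B$, every coefficient $b'$ of $D_m(b)$ satisfies $h^mb'^M\in B$. As $B$ is normal, this is a lower bound on the order of $b'$ along each prime divisor, so it is stable under $k$-linear combinations. Hence it is enough to treat $b'=D_m(b)(a)$, where $\sM$ is bounded by $R$ in the direction $a$. Suppose that some coefficient of the characteristic polynomial of $h^mb'^M$ over $\sO(Y)[1/h]$ has a pole along a component of $|R|$. Near a general point $y$ of this component, it is a unit times a negative power of $h_0$. For a suitable such $y$, its restriction to $L_{y,a}$ thus has a pole at $y$, while $r(y,\sM|_{L_{y,a}})\leq(R,L_{y,a})_y$. But the Taylor expansion in the direction $a$ commutes with restriction to $L_{y,a}$. So Lemma \ref{classical} (i) shows that the restriction of $h^mb'^M$ is integral at $y$. This contradiction proves the claim.

Lift $\gamma$ to a homomorphism $B\to\sO_\Omega$. By the claim, the coefficients of degree $m$ in the Taylor series of an element of $B$ at this point have valuation $\geq-m\,v_\gamma(R)$. These series converge on the polydisc and define a section of the Galois covering over it. Hence $\sM$ is constant there.
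\end{proof}

\begin{corollary}\label{Fconstant}
Let $\sF$ and $c$ be as in Theorem \ref{intromain}, and let $z$ be a system of \'etale coordinates at $x$. Let $\gamma\in X(\sO_\Omega)$ specialize to $x$, with $v(f(\gamma))=1$. Then $\sF$ is constant on the polydisc $\{v(z-z(\gamma))>c\}$ around $\gamma$.
\end{corollary}
\begin{proof}
Put $R=\sum r(D_i,\sF)D_i$. Then $R\leq c\cdot\dv(f)$, so $v_\gamma(R)\leq c$. A general direction is transversal to each $D_i$ at a general point. By \eqref{restriction}, Proposition \ref{taylor} applies with $E=k^n$.
\end{proof}

\section{Order of contact and discriminants}

\subsection{}\label{nu}
We fix $\sK\in D^b_c(X,\Lambda)$, and the letter $C$ denotes an irreducible component of $SS(\sK)$. Let $\Omega$ be a valued field. Let $g\in\sO_{X,x}\otimes_k\sO_\Omega$ be such that $x$ is at most an isolated $C$-characteristic point of $\bar g$. The scheme $dg^{-1}(C)$ is quasi-finite at $x$ over the henselian ring $\sO_\Omega$. So its localization at $x$ is open and closed in it, and finite over $\sO_\Omega$. Thus the $C$-characteristic points $y\in X(\Omega)$ of $g$ that specialize to $x$ are isolated and finite in number. Summing over these points, we put
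\[
\nu_C(g)=\sum_y(C,dg)_y\cdot v(g(y))\in[0,\infty].
\]

\begin{definition}\label{deftheta}
An \emph{arc} is a point $\gamma\in X(\sO_\Omega)$, for some valued field $\Omega$, which specializes to $x$ and satisfies $v(f(\gamma))=1$. A \emph{test function} for $C$ at $\gamma$ is a function $g$ as in \ref{nu} such that $g(\gamma)=0$ and $dg(\gamma)=df(\gamma)$. Let $\theta_C(\gamma)$ be the infimum of $\nu_C(g)$ over all test functions. The \emph{order of contact} of $f$ with $A=\sum w_C[C]$ at $x$ is
\[
\theta_x(A,f)=\sup_{\gamma}\ \sum_Cw_C\,\theta_C(\gamma),
\]
where $\gamma$ runs through all arcs.
\end{definition}

If $x$ is at most an isolated characteristic point of $f$, then $f-f(\gamma)$ is a test function, and we get
\begin{equation}\label{isolated}
\theta_x(A,f)\leq(A,df)_x.
\end{equation}
In particular, $\theta_x(A,f)=0$ if $df(x)\notin SS(\sK)$.

\subsection{}\label{embedding}
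Assume that $X$ is closed in $\bA^N_k=\spec k[T_1,\dots,T_N]$. Let $\overline\sK$ be the extension by zero of $\sK$ to $\bP^N_k$. Let $e\geq3$, and let $P$ be the affine space of polynomials of degree $\leq e$, viewed as sections of $\sO(e)$. Put
\[
\Sigma=\{(y,q)\in\bP^N\times P\ ;\ q(y)=0,\ dq(y)\in SS(\overline\sK)\},
\]
and let $\Sigma_q$ be the fiber of this closed subset above $q$. By \ref{SS}, the part of $\Sigma$ above $\bA^N$ is the union of the varieties
\[
\Sigma_C=\{(y,q)\in X\times P\ ;\ q(y)=0,\ d(q|_X)(y)\in C\}.
\]
Each $\Sigma_C$ is the inverse image of $0\times C$ by a surjection of vector bundles $X\times P\to\bA^1\times\bT^*X$. So it is integral of dimension $\dim P-1$. Let $P^\circ\subset P$ be the open subset where $\Sigma_q\subset\bA^N$. The maps $\Sigma_C\to P$ are proper above $P^\circ$.

Characteristic points of a polynomial will always be those of its restriction to $X$. Let $F$ be an algebraically closed extension of $k$. We say that $q\in P(F)$ is \emph{good at $a\in\bA^N(F)$} if $\Sigma_q\subset\{a\}$ and $q$ has finitely many characteristic points.

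\begin{lemma}\label{bertini}
Let $1\leq m<e$. Let $Q\subset P(F)$ be an affine subspace which is stable under adding $(T_i-a_i)^mh$, for all $i$ and all $h$ of degree $\leq e-m$. Then a general element of $Q$ is good at $a$.
\end{lemma}
\begin{proof}
The space $Q$ surjects onto the first order jets of $\sO(e)$ at every point $y\neq a$ of $\bP^N$. Hence the pairs $(y,q)\in\Sigma$ with $y\neq a$ and $q\in Q$ form a set of dimension at most $\dim Q+N-(N+1)$. In the same way, the pairs where $y\neq a$ is a characteristic point of $q$ form a set of dimension at most $\dim Q+n-n$. Projecting to $Q$ gives the lemma.
\end{proof}

\subsection{}\label{delta}
Apply Lemma \ref{bertini} with $m=2$ to the polynomials having a given first order jet at a given point. We see that the pairs $(y,q)$ with $q$ good at $y$ are dense in $\Sigma_C$. So $\Sigma_C\to P$ is generically injective. The closure of its image is a hypersurface, over which the degree of $\Sigma_C$ is a power of $p$. The \emph{discriminant} $\delta_C\in k[P]$ is the equation of this hypersurface raised to that degree. Above $P^\circ$, the divisor $\dv(\delta_C)$ is the push-forward of the cycle $[\Sigma_C]$.

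\begin{lemma}\label{order}
\begin{itemize}
\item[(i)] Let $q\in P^\circ(F)$ be such that every point of $\Sigma_q$ is an isolated characteristic point of $q$. Then
\[
\ord_{\zeta=0}\delta_C(q-\zeta)=\sum_{y\in\Sigma_q}(C,dq)_y.
\]
\item[(ii)] Let $q\in P(\sO_\Omega)$ be such that $\bar q$ is good at $x$ and vanishes at $x$. Then $v(\delta_C(q))=\nu_C(q)$. Moreover, the multiplicities $(C,dq)_y$ occurring in $\nu_C(q)$ add up to $(C,d\bar q)_x$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $L$ be the line $\{q-\zeta\}$. The intersection $\Sigma_C\cap(X\times L)$ is isomorphic to $dq^{-1}(C)$, so its points above $\zeta=0$ are isolated. By properness, it has no other point above a neighborhood of $0$. Refined Gysin maps commute with proper push-forward \cite[Th.~6.2]{Fulton}. Hence the left-hand side is the sum of the intersection multiplicities of $\Sigma_C$ and $X\times L$ above $\zeta=0$. Now $\Sigma_C$ is the inverse image of $0\times C$ by the smooth map $X\times P\to\bA^1\times\bT^*X$, and this map sends $X\times L$ isomorphically onto $\bA^1\times dq(X)$. So these multiplicities are the $(C,dq)_y$ \cite[Prop.~6.5]{Fulton}.

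(ii) Consider $\delta_C(q-\zeta)\in\sO_\Omega[\zeta]$. By (i), its reduction is non-zero and vanishes at $0$ to the order $(C,d\bar q)_x$. So it has exactly this number of roots of positive valuation, and their valuations add up to $v(\delta_C(q))$. If $v(\zeta_0)>0$, then $q-\zeta_0$ specializes to $\bar q$. Hence it lies in $P^\circ$, and all the points of $\Sigma_{q-\zeta_0}$ specialize to $x$. By \ref{nu} and (i), the roots of positive valuation are therefore the values $q(y)$ occurring in $\nu_C(q)$, with multiplicities $(C,dq)_y$.
\end{proof}

\subsection{}\label{generic}
After shrinking $X$, we assume from now on that $x$ is the origin of $\bA^N$ and that $f=T_1|_X$. Let $\gamma$ be an arc and put $u_i=T_i-T_i(\gamma)$. Let $P_\gamma$ be the set of $q\in P(\sO_\Omega)$ such that
\[
q\equiv u_1\mod(u_1,\dots,u_N)^2.
\]
The restriction of $\delta_C$ to $P_\gamma$ is a polynomial in the coefficients of $q$ with respect to the $u_i$. Let $\theta_C^e(\gamma)\in[0,\infty]$ be the least valuation of a coefficient of this polynomial. Then $v(\delta_C(q))\geq\theta^e_C(\gamma)$ on $P_\gamma$, and equality is a non-empty open condition on $\bar q$. We call $q\in P_\gamma$ \emph{generic} if equality holds for all $C$ and $\bar q$ is good at $x$. Generic elements exist by Lemma \ref{bertini}.

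\begin{proposition}\label{limit}
We have $\theta_C(\gamma)\leq\theta_C^e(\gamma)$ for all $e\geq3$, and $\theta_C^e(\gamma)$ tends to $\theta_C(\gamma)$ when $e\to\infty$.
\end{proposition}
\begin{proof}
A generic $q$ is a test function, and $\nu_C(q)=\theta^e_C(\gamma)$ by Lemma \ref{order} (ii). This gives the inequality, and shows that both sides vanish if $df(x)\notin C$. Assume that $df(x)\in C$ and let $g$ be a test function. It is enough to find, for every large $e$, some $q\in P_\gamma$ such that $\bar q$ is good at $x$ and $\nu_C(q)=\nu_C(g)$.

Let $\sO$ be the local ring of $C\otimes_k\sO_\Omega$ at the point $df(x)$ of the special fiber. Let $J_g\subset\sO$ be the ideal generated by the $n$ equations of the section $dg$. By \ref{nu}, the local ring $\sO/J_g$ is finite over $\sO_\Omega$. So there are monic polynomials $\chi_i\in\sO_\Omega[T_i]$ of a common degree $m$ which lie in $J_g$, are divisible by $u_i$, and reduce to $T_i^m$. Put $\mathfrak b=(\chi_1^3,\dots,\chi_N^3)$. The ring $\sO_\Omega[T]/\mathfrak b$ is local, so polynomials over $k$ that do not vanish at $x$ are invertible in it. Writing $g-u_1$ as a combination of the $u_iu_j$, we thus find a polynomial $q_0\equiv u_1\bmod(u)^2$ whose restriction to $X$ is congruent to $g$ modulo $\mathfrak b$.

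For $e>\max\{3m,\deg q_0\}$, Lemma \ref{bertini} over the residue field gives $q=q_0+\sum\chi_i^3h_i\in P_\gamma$ with $\bar q$ good at $x$. The equations of $dq$ and $dg$ agree modulo $J_g^2$, so $J_q=J_g$ by Nakayama's lemma. Moreover, $q\equiv g$ modulo this ideal. Hence $q$ and $g$ have the same $C$-characteristic points specializing to $x$, with the same multiplicities and the same values.
\end{proof}

\subsection{}
For a closed point $\xi\in\bT^*_xX$, let $\mu_C(\xi)$ be the minimum of $(C,dg)_x$ over the $g\in\sO_{X,x}$ such that $dg(x)=\xi$ and $x$ is at most an isolated $C$-characteristic point. Such functions exist by Lemma \ref{bertini}. Put $\mu(A,\xi)=\sum w_C\,\mu_C(\xi)$.

\begin{proposition}\label{loja}
If $\kappa_x(f)<\infty$, then $\theta_x(A,f)\leq3\,\mu(A,df(x))\,\kappa_x(f)$.
\end{proposition}
\begin{proof}
Let $\gamma$ be an arc and put $\mu_C=\mu_C(df(x))$. By Nakayama's lemma, the number $(C,dg)_x$ depends only on a finite jet of $g$. So, for $e$ large, Lemma \ref{bertini} gives $q_0\equiv T_1\bmod(T)^2$ in $P(k)$, good at $x$, with $(C,dq_0)_x=\mu_C$. By Lemma \ref{order} (i) and the semi-continuity of the order of vanishing, there is a generic $q\in P_\gamma$ with $(C,d\bar q)_x\leq\mu_C$. By Lemma \ref{order} (ii), it remains to show that $v(q(y))\leq3\kappa_x(f)$ for each $C$-characteristic point $y$ of $q$ specializing to $x$.

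Choose $i$ such that $\rho=v(u_i(y))$ is minimal. The covectors $dq(y)\in C$ and $dq(\gamma)=df(\gamma)$ are congruent modulo $u_i(y)$. So the elements of $I$ have valuation $\geq\rho$ at $\gamma$. Since $v(f(\gamma))=1$, we get $\rho\leq\kappa_x(f)$.

As $\kappa_x(f)$ is finite, the point $\gamma\in X(\Omega)$ is not characteristic for $f$. Lemma \ref{bertini} over $\Omega$ then gives a polynomial $q'\equiv u_1\bmod(u)^2$ with $\Sigma_{q'}$ empty. Hence $\delta_C(q')\neq0$, and $\theta^e_C(\gamma)$ is finite. Suppose now that $v(q(y))>3\rho$. Put $\omega=u_i/u_i(y)$ and
\[
q''=q-q(y)(3\omega^2-2\omega^3).
\]
Then $q''$ lies in $P_\gamma$ and has the same reduction as $q$. So it is generic and $\delta_C(q'')\neq0$. But $q''(y)=0$ and $dq''(y)=dq(y)$, so that $(y,q'')\in\Sigma_C$. This is a contradiction.
\end{proof}

The next lemma is responsible for the term $\theta/2$ in the main theorem.

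\begin{lemma}\label{half}
Let $q\in P_\gamma$ be generic and assume that $\theta_C^e(\gamma)<\infty$. Let $\eta=(\eta_1,\dots,\eta_N)$ have coordinates in a valued field extending $\Omega$. Assume that $v(\eta)>\theta_C^e(\gamma)$, or that $C$ is Lagrangian and $v(\eta)>\theta_C^e(\gamma)/2$. Then, writing $\eta\cdot u=\sum\eta_iu_i$, we have
\[
v(\delta_C(q+\eta\cdot u))=\theta_C^e(\gamma).
\]
\end{lemma}
\begin{proof}
The first case is clear. Assume that $C$ is Lagrangian. For $h\in P$, let $\partial_h$ be the derivation of $k[P]$ in the direction $h$. We claim that
\begin{equation}\label{veronese}
(\partial_{T_i}\delta_C)^2-\partial_1\delta_C\cdot\partial_{T_i^2}\delta_C\ \in\ \delta_C\cdot k[P].
\end{equation}
This is trivial if $\delta_C$ is a $p$-th power. Otherwise $\delta_C$ is irreducible and $\Sigma_C$ is birational to its zero locus. A tangent vector $(\dot y,\dot h)$ to $\Sigma_C$ at a general point $(y,h)$ satisfies $\dot h(y)+dh(y)(\dot y)=0$. The second term is a value of the Liouville form on $C$, so it vanishes. Hence the differential of $\delta_C$ at $h$ is proportional to the evaluation at $y$, and \eqref{veronese} follows.

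The expression in \eqref{veronese} does not change when $T_i$ is replaced by $u_i$. Moreover, $\partial_{u_i^2}\delta_C(q)$ is a value of a partial derivative of $\delta_C|_{P_\gamma}$, so its valuation is $\geq\theta^e_C(\gamma)$. We deduce that $v(\partial_{u_i}\delta_C(q))\geq\theta_C^e(\gamma)/2$. Thus all the non-constant terms in the expansion of $\delta_C(q+\eta\cdot u)$ in powers of $\eta$ have valuation $>\theta_C^e(\gamma)$.
\end{proof}

\section{Cohomology of small polydiscs after twist}

\subsection{}
We keep the notation of \ref{embedding} and \ref{generic}, and we assume that $A$ bounds the ramification of $\sK$. Let $\mathcal Q\subset\bP^N\times P$ be the universal hypersurface $\{q(y)=0\}$, with projections $\pr_1$ and $\pr_2$. We consider the Radon transform of $\sK$ and a divisor on $P$:
\[
\sG=R\pr_{2*}\pr_1^*\overline\sK,\qquad R_A=\sum_Cw_C\dv(\delta_C).
\]

\begin{proposition}\label{radon}
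Let $q\in P^\circ(\sO_\Omega)$ be such that $v_q(R_A)=\sum w_C\,v(\delta_C(q))$ is finite. Then the cohomology sheaves of $\sG$ are constant on the disc $\{q-\zeta\ ;\ v(\zeta)>v_q(R_A)\}$.
\end{proposition}
\begin{proof}
The map $\pr_1$ is smooth. The conormal line to $\mathcal Q$ at $(y,h)$ is spanned by the pair formed by $dh(y)$ and the evaluation at $y$. Hence $(\pr_2,\pr_1)$ is $SS(\overline\sK)$-transversal outside $\Sigma$, and $\pr_2$ is universally locally acyclic there with respect to $\pr_1^*\overline\sK$. Since $\pr_2$ is proper, the sum $\sM$ of the cohomology sheaves of $\sG$ is locally constant on $P^\circ\setminus|R_A|$.

Let $(y,h)\in\Sigma_C(k)$ be such that $h$ is good at $y$ and $d(h|_X)(y)\in C^\circ$. By \ref{delta}, these polynomials $h$ are dense in the zero locus of $\delta_C$. Let $L$ be the line $\{h-\zeta\}$. Near $y$, the family $\mathcal Q\times_PL\to L$ is the function $h$ on $\bA^N$. It is locally acyclic at all the other points above $\zeta=0$. By proper base change, the vanishing cycles of $\sG|_L$ at $0$ are $R\Phi_y(\sK,h|_X)$. By Definition \ref{defA} and Lemma \ref{order} (i), the line $L$ meets $|R_A|$ properly at $h$ and
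\[
r(h,\sM|_L)\leq w_C\,(C,dh)_y\leq(R_A,L)_h.
\]
So $\sM$ is bounded by $R_A$ in the direction of the constant polynomials, and Proposition \ref{taylor} applies.
\end{proof}

\begin{theorem}\label{box}
Let $b$ and $\sigma$ be rational numbers with $\theta_x(A,f)<2b<\sigma$, and put $\rho=\sigma-b$. Let $\gamma\in X(\sO_\Omega)$ be an arc, and consider the closed polydisc
\[
E_\gamma=\{v(u_1)\geq\sigma,\ v(u_2)\geq\rho,\ \dots,\ v(u_N)\geq\rho\}
\]
in the analytic affine space over $\Omega$. Then, for every $\lambda\in\Omega$ of valuation $-\sigma$,
\[
R\Gamma(E_\gamma,\overline\sK\otimes\sL(\lambda T_1))=0.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{limit}, we can choose $e$ such that $\sum w_C\theta_C^e(\gamma)<2b$. Let $q\in P_\gamma$ be generic. Let $W$ be the open polydisc $\{v(\eta)>b\}$ of dimension $N$, and $\Delta$ the closed disc $\{v(\zeta)\geq\sigma\}$. We map $\Delta\times W$ to $P$ by $(\zeta,\eta)\mapsto q+\eta\cdot u-\zeta$, and we compute in two ways the complex
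\[
\mathcal I=R\Gamma_c(\Delta\times W,\sG\otimes\sL(\lambda\zeta)).
\]

Step 1. We show that $\mathcal I=0$. By Definition \ref{defA} (i), we have $\theta_C^e(\gamma)/2<b$ for all $C$, and $\theta_C^e(\gamma)<b$ if $C$ is not Lagrangian. So Lemma \ref{half} applies at every geometric point $\eta$ of $W$, and gives
\[
v_{q+\eta\cdot u}(R_A)=\sum w_C\theta_C^e(\gamma)<\sigma.
\]
The reduction of $q+\eta\cdot u$ is $\bar q$, which lies in $P^\circ$. By Proposition \ref{radon}, the cohomology sheaves of $\sG$ are constant on $\Delta\times\{\eta\}$. Hence $\mathcal I=0$ by (B3) and (B1).

Step 2. By proper base change, the pull-back of $\sG$ to the affine space with coordinates $(\zeta,\eta)$ is the direct image with compact support of $\overline\sK|_{\bA^N}\boxtimes\Lambda$ under
\[
\phi:\bA^N\times\bA^N\longrightarrow\bA^1\times\bA^N,\qquad(u,\eta)\longmapsto(q(u)+\eta\cdot u,\ \eta).
\]
Put $Y=\phi^{-1}(\Delta\times W)$ and write $\zeta=q(u)+\eta\cdot u$ on $Y$. By (B1),
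\[
\mathcal I=R\Gamma_c(Y,\overline\sK\otimes\sL(\lambda\zeta)).
\]
We now project $Y$ to the space of the variables $u$. Consider a geometric point $u$ with $v(u)<\rho$, and choose $i$ with $v(u_i)=v(u)$. The coordinates $\zeta$ and $(\eta_j)_{j\neq i}$ identify $\{u\}\times W$ with the product of the disc $\{v(\zeta-q(u))>b+v(u)\}$ and an open polydisc. Since $b+v(u)<\sigma$, this disc contains $\Delta$ or is disjoint from it. So the fiber of $Y$ above $u$ is empty, or is the product of $\Delta$ and an open polydisc. The complex $\overline\sK$ is constant on this fiber, which therefore has no compactly supported cohomology by (B3). By (B1), we may replace $Y$ by its part above $\{v(u)\geq\rho\}$.

For $v(u)\geq\rho$ and $\eta\in W$, we have
\[
v(q(u)-u_1)\geq2\rho>\sigma\qquad\text{and}\qquad v(\eta\cdot u)>b+\rho=\sigma.
\]
Thus $v(\zeta-u_1)>\sigma$. Hence this part of $Y$ is $E_\gamma\times W$, and $\sL(\lambda\zeta)\cong\sL(\lambda u_1)\cong\sL(\lambda T_1)$ on it. We obtain
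\[
\mathcal I\cong R\Gamma(E_\gamma,\overline\sK\otimes\sL(\lambda T_1))(-N)[-2N],
\]
and the theorem follows from Step 1.
\end{proof}

\section{Bound for the slopes of nearby cycles}

\begin{theorem}\label{main}
Let $\sK$, $A$, $\sF$ and $c$ be as in Theorem \ref{intromain}, and put $\theta=\theta_x(A,f)$. Then
\[
r(R\Psi_x(\sK\otimes\sF,f))\leq\max\{1,\ \theta,\ c+\theta/2\}.
\]
\end{theorem}
\begin{proof}
We may assume that $\theta$ is finite and that $X$ is embedded in $\bA^N_k$ as in \ref{generic}, with $N\geq2$. Let $\sH$ be the extension by zero of $\sK\otimes\sF$ from $X\setminus D$ to $\bA^N_k$.

Step 1. We reduce to closed polydiscs. For a rational number $0<\varepsilon\leq1/2$, let $B$ be the polydisc $\{v(T_2,\dots,T_N)\geq\varepsilon\}$ over the trivially valued field $k$. Let $V^j$ be the $j$-th cohomology group of $B_{\Omega_0}$ with coefficients in the restriction of $\sH$ to the fiber $T_1=t$. This $G$-module is finite, by (B2) and the constructibility of nearby cycles, since $B$ becomes a unit polydisc over a finite extension of $K$. The polydiscs $B$ exhaust the open unit polydisc when $\varepsilon\to0$. So, by (B2) and finiteness, $R^j\Psi_x(\sK\otimes\sF,f)$ is the inverse limit of the $V^j$. It is thus enough to fix $\varepsilon$ and to bound $\sigma=r(\bigoplus_jV^j)$.

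Suppose that $\sigma>\max\{1,\theta,c+\theta/2\}$. Choose a rational number $b>\theta/2$ such that $2b<\sigma$ and $c+b<\sigma$. Then $\rho=\sigma-b$ satisfies $\rho>c$ and $\rho>\sigma/2>\varepsilon$. Over $\Omega_0$, put $\Xi=\Delta_\sigma\times B$, where $\Delta_\sigma$ is embedded in the affine line by $T_1=t+u$.

Step 2. We show that, for every $\lambda\in\Omega_0$ of valuation $-\sigma$,
\begin{equation}\label{vanishing}
R\Gamma(\Xi,\sH\otimes\sL(\lambda T_1))=0.
\end{equation}
Let $E$ be the analytic group $\{v(T_1)\geq\sigma,\ v(T_2,\dots,T_N)\geq\rho\}$. It acts on $\Xi$ by translation. The action map $\Xi\times E\to\Xi$ is isomorphic to the first projection. So, by (B1) and (B3), pulling back by the action map does not change cohomology. Pushing forward by the first projection, we are reduced to showing that $\sH\otimes\sL(\lambda T_1)$ has no cohomology on $\gamma+E$, for every geometric point $\gamma$ of $\Xi$.

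This is clear if $\gamma+E$ does not meet $X$. Otherwise, after extending the valued field and changing the center, we may assume that $\gamma$ lies on $X$. Then $\gamma$ is an arc and $\gamma+E=E_\gamma$. Some of the $T_i$ form a system of \'etale coordinates on $X$ at $x$. Since $\sigma>\rho>c$, Corollary \ref{Fconstant} shows that $\sF$ is constant on $X\cap E_\gamma$. The vanishing now follows from Theorem \ref{box}.

Step 3. In the analytic affine line over the trivially valued field $k$, the affinoid domain $\{v(T_1)=1\}$ is the spectrum of $K$. The higher direct images of $\sH$ under $\{v(T_1)=1\}\times B\to\{v(T_1)=1\}$ are the $G$-modules $V^j$. The base change of this map to $\Delta_\sigma$ is $\Xi\to\Delta_\sigma$. By (B1), we get a spectral sequence
\[
H^i(\Delta_\sigma,V^j_\sigma\otimes\sL(\lambda u))\Longrightarrow H^{i+j}(\Xi,\sH\otimes\sL(\lambda T_1)).
\]
By Lemma \ref{classical} (ii), each $V^j_\sigma$ is a sum of sheaves $\sL(\lambda'u)$ with $v(\lambda')\geq-\sigma$, and $v(\lambda')=-\sigma$ for at least one summand. Take $\lambda=-\lambda'$ for such a summand. By (B3), the terms with $i>0$ vanish, and one term with $i=0$ does not. This contradicts \eqref{vanishing} and proves the theorem.
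\end{proof}

\begin{corollary}\label{uniform}
Let $A$ bound the ramification of $\sK$. If $\kappa_x(f)<\infty$, then
\[
r(R\Psi_x(\sK,f))\leq\max\{1,\ 3\,\mu(A,df(x))\,\kappa_x(f)\}.
\]
Moreover, $\mu(A,\xi)$ is bounded when $\xi$ runs through the closed points of $\bT^*X$. In particular, Corollary \ref{introuniform} holds.
\end{corollary}
\begin{proof}
The inequality follows from Theorem \ref{main}, with $D=\emptyset$, $\sF=\Lambda$ and $c=0$, and from Proposition \ref{loja}. For the second assertion, we may assume that $X$ is affine. Fix an embedding as in \ref{embedding} and take $e=3$. For $\xi\in\bT^*_yX$, Lemma \ref{bertini} gives $q\in P(k)$, good at $y$, with $q(y)=0$ and $d(q|_X)(y)=\xi$. Then $\mu_C(\xi)\leq(C,dq)_y\leq\deg\delta_C$ by Lemma \ref{order} (i).
\end{proof}

\begin{remark}
By the Nullstellensatz, $\kappa_x(f)$ is finite if and only if $f$ is $SS(\sK)$-transversal outside $f^{-1}(0)$ near $x$. One can always reach this situation, even starting from a singular $X$. Embed $X$ locally in $\bA^1\times\bA^{N-1}$, so that $f$ becomes the first projection, and pull back by a power of the Frobenius of $\bA^1$. This does not change the slopes \cite[\S2.3]{Tey}, and a large power makes the projection generically transversal \cite[\S1.5]{SaitoDirect}.
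\end{remark}

\section{Semi-stable pairs and cases of equality}

\subsection{}\label{recover}
We check that Theorem \ref{main} contains Theorem \ref{known}. We use tame coverings of growing degree, as is done in \cite{HT,Hu}. The question is \'etale local at $x$. So we may assume that there are \'etale coordinates $z_1,\dots,z_n$ vanishing at $x$ such that $f=z_1\cdots z_a$ and $Z=\{z_1\cdots z_b=0\}$, with $a\leq b$. Let $m$ be prime to $p$ and sufficiently divisible. Let $X'$ be obtained by adjoining $m$-th roots $z'_i$ of $z_1,\dots,z_b$, let $x'$ be the point above $x$, and put $f'=z'_1\cdots z'_a$.

By Abhyankar's lemma and purity, the pull-back of $\sF$ extends to a locally constant sheaf $\sF'$ on $\{f'\neq0\}$. By \ref{slopes}, we may take $c=m\,r_{\log}+1$ for $\sF'$. Let $\sK'$ be the extension by zero of the constant sheaf on $\{z'_{a+1}\cdots z'_b\neq0\}$. Over $k((t^{1/m}))$, the generic fiber of $f'$ is finite over that of $f$, and is a torsor under a finite group $H$ above $U$. This gives a Galois equivariant spectral sequence
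\[
H^i(H,R^l\Psi_{x'}(\sK'\otimes\sF',f'))\Longrightarrow R^{i+l}\Psi_x(j_!\sF,f).
\]
Put $r=r(R\Psi_x(j_!\sF,f))$ and $r'=r(R\Psi_{x'}(\sK'\otimes\sF',f'))$. We deduce that $m(r-1)\leq r'-1$.

The sheaf $\sK'$ has a finite resolution by sums of constant sheaves on the intersections $Y$ of horizontal components, including $Y=X'$. By Lemma \ref{exists}, the ramification of $\Lambda_Y$ is bounded by $[\bT^*_YX']$. If $f$ is smooth, then $\theta=0$ for each $Y$. So $r'\leq m\,r_{\log}+1$ and $r\leq r_{\log}+1$.

In general, $\partial f'/\partial z'_1$ divides $f'$, so $\kappa_{x'}(f')\leq1$. Also $\mu\leq2$, since in every dimension and characteristic there is an isolated critical point with Milnor number at most $2$. So $\theta\leq6$ by Proposition \ref{loja}, and $r'\leq m\,r_{\log}+6$. Letting $m$ tend to infinity, we get $r\leq r_{\log}+1$.

\begin{example}\label{curve}
Let $X$ be a curve with local coordinate $z$ at $x$, and let $f$ be separable. Put $a=\ord_x(f)$ and $d=\ord_x(df)$. Take $\sK=\Lambda$ and $A=[\bT^*_XX]$. For an arc $\gamma$, put $u=z-z(\gamma)$ and $\xi=(df/dz)(\gamma)$, so that $v(\xi)=d/a$. Consider the test function $\xi u+u^2$ if $p\neq2$, and $\xi u+u^2+u^3$ if $p=2$. In both cases $\nu=2v(\xi)$. Hence $\theta\leq2d/a$.

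Let $\sF$ be of rank one with slope $ac\geq d$ at $x$. Then $R\Psi_x(\sF,f)$ is the induced representation. It has dimension $a$ and total dimension $ac+d$, by the induction formula for conductors \cite[VI, \S2]{CL}. Its largest slope is thus at least $c+d/a$. Since $c\geq d/a$, Theorem \ref{main} is an equality. The ratio $d/a$ is unbounded, as one sees with $f=z^p+z^{d+1}$ and $d+1>p$ prime to $p$.
\end{example}

\begin{example}\label{wild}
Let $p\geq3$, let $X=\spec k[y,z]$ and let $x$ be the origin. Let $\sK$ be the extension by zero of the sheaf $\sL((z+y^2)/y^p)$ on $\{y\neq0\}$. The differential of $(z+y^2)/y^p$ is $(dz+2y\,dy)/y^p$. So the ramification along $y=0$ is non-degenerate of slope $p$, and \cite[Th.~7.14]{cc} gives
\[
CC(\sK)=[\bT^*_XX]+p[C],
\]
where $C$ is the line bundle spanned by $dz$ over $\{y=0\}$. Since $\sK[2]$ is perverse, the cycle $A=CC(\sK)$ bounds the ramification of $\sK$ by Lemma \ref{exists}.

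For $m\geq2$, put $f_m=z-z^my$. Near $x$, the function $f_m$ is smooth with special fiber $\{z=0\}$, and $(X,\{yz=0\})$ is a semi-stable pair for $f_m$. The point $x$ is an isolated characteristic point, and $(A,df_m)_x=pm$. On the geometric generic fiber, we have $z=t+t^my+O(y^2)$ near $y=0$, so the Swan conductor of $\sK$ there is $p-1$. On the special fiber, it is $p-2$. By Deligne's formula \cite[Th.~5.1.1]{lau}, the dimension of $R\Psi_x(\sK,f_m)=R\Phi_x(\sK,f_m)$ is the difference of these two numbers, that is $1$. Its total dimension is $pm$ by the Milnor formula. Together with \eqref{isolated} and Theorem \ref{main}, this gives
\[
r(R\Psi_x(\sK,f_m))=\theta_x(A,f_m)=pm.
\]
The sheaf does not depend on $m$ and is unramified at the generic point of the special fiber. So, without tameness, no bound can be given in terms of the slopes of the sheaf along $Z$ alone.
\end{example}

\begin{remark}
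In Example \ref{wild}, we have $\kappa_x(f_m)=m$ and $\mu(A,df_m(x))=p$. Hence the linear growth in Corollary \ref{uniform} is optimal, and the factor $3$ there cannot be replaced by a number smaller than $1$. We do not know its best value. We do not know either whether the requirement $w_C\geq2$ for non-Lagrangian components in Definition \ref{defA} is needed. It is used only to apply Lemma \ref{half}.
\end{remark}

\end{document}
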